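\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\unittensor}[1]{\langle#1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\spectra}{\overline{\mathcal{P}}}
\newcommand{\lbar}{\overline{\lambda}}
\newcommand{\F}{F^{\alpha,\theta}}
\newcommand{\E}{E^{\alpha,\theta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\title{Multipartite entanglement measures via tilted states}
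\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vrana's theorem that his multipartite R\'enyi functionals belong to the asymptotic spectrum of LOCC transformations. Multiplying a vector by suitable powers of its own marginals defines a surjective map that respects tensor products and direct sums, and under this change of variables the functional becomes the squared norm. The argument also yields a single-letter formula for the functionals.
\end{abstract}

\section{Introduction}

Asymptotic transformations of pure multipartite states by local operations and classical communication (LOCC) are governed, in the strong converse regime, by the functionals that are normalised, multiplicative under the tensor product, additive under the direct sum and monotone under LOCC. This was shown by Jensen and Vrana \cite{JV}, building on Strassen's theory of asymptotic spectra \cite{Strassen}. Such functionals are called LOCC spectral points. The characterisation does not exhibit any of them, and for three or more parties it is hard to meet all the requirements at once.

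Vrana \cite{Vrana} found a family that does. Suppose that each of $k\ge2$ parties applies the spectrum estimation measurement of \cite{ARS,KW} to its share of $\psi^{\otimes n}$. Let $I_\psi(\lbar)$ be the exponential decay rate of the probability that the estimates are close to a given tuple of spectra $\lbar=(\lbar_1,\dots,\lbar_k)$ (see Definition~\ref{def:rate}). For a probability distribution $\theta$ on $[k]=\{1,\dots,k\}$ write $H_\theta(\lbar)=\sum_j\theta(j)H(\lbar_j)$, where $H$ is the Shannon entropy. The functionals are $\F=2^{\E}$, where
\begin{equation}\label{eq:defE}
\E(\psi)=\sup_{\lbar}\left[(1-\alpha)H_\theta(\lbar)-\alpha I_\psi(\lbar)\right],\qquad\alpha\in(0,1].
\end{equation}
They extend by continuity to $\alpha=0$, where
\begin{equation}\label{eq:defEzero}
E^{0,\theta}(\psi)=\sup\left\{H_\theta(\lbar)\;\middle|\;I_\psi(\lbar)<\infty\right\}
\end{equation}
and $F^{0,\theta}$ is the quantum functional of Christandl, Vrana and Zuiddam \cite{CVZ}. The zero vector has $\F(0)=0$. With $\unittensor{r}=\sum_{i=1}^r|i\dots i\rangle$, the main result of \cite{Vrana} is the following.

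\begin{theorem}[Vrana]\label{thm:main}
Let $\alpha\in[0,1]$ and let $\theta$ be a probability distribution on $[k]$. For all $k$-partite vectors $\psi,\varphi$, all $p\ge0$ and all $r\in\mathbb{N}$,
\begin{enumerate}
\item\label{it:scaling} $\F(\sqrt{p}\,\psi)=p^\alpha\F(\psi)$ (the right hand side being $0$ if $p=0$),
\item\label{it:unit} $\F(\unittensor{r})=r$,
\item\label{it:product} $\F(\psi\otimes\varphi)=\F(\psi)\F(\varphi)$,
\item\label{it:sum} $\F(\psi\oplus\varphi)=\F(\psi)+\F(\varphi)$,
\item\label{it:monotone} $\F(\psi)\ge\F(\varphi)$ whenever some trace-nonincreasing LOCC channel maps $\proj{\psi}$ to $\proj{\varphi}$.
\end{enumerate}
\end{theorem}

The proof in \cite{Vrana} treats the two directions of \ref{it:product} and \ref{it:sum} separately. One direction comes from inequalities for the rate function, which rest on Kronecker and Littlewood--Richardson coefficients and the entropy inequalities associated with them. The other comes from a second functional, whose regularisation is shown to equal $\F$. Monotonicity needs a further inequality for the rate function and a criterion from \cite{JV}.

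In this paper we replace these steps by a change of variables. For $\alpha\in(0,1]$ put $\beta=(1-\alpha)/\alpha$ and $\beta_j=\beta\theta(j)$. Let $\rho_j(\varphi)$ be the $j$th marginal of $\proj{\varphi}$, without normalisation, and define the \emph{tilting map}
\begin{equation}\label{eq:defT}
T(\varphi)=\left(\rho_1(\varphi)^{\beta_1/2}\otimes\dots\otimes\rho_k(\varphi)^{\beta_k/2}\right)\varphi.
\end{equation}

\begin{theorem}\label{thm:tilt}
Let $\alpha\in(0,1]$. The map $T$ sends $\cH_1\otimes\dots\otimes\cH_k$ onto itself, and
\begin{equation}\label{eq:identity}
\F(T(\varphi))=\norm{\varphi}^2\qquad\text{for every }\varphi.
\end{equation}
\end{theorem}

Since $T$ respects tensor products and direct sums, $\F$ inherits its algebraic properties from the squared norm. The estimate that gives one half of \eqref{eq:identity} also gives monotonicity, and the case $\alpha=0$ is a limit. Beyond the Schur--Weyl decomposition, which is needed to define $\F$, the proof uses two standard facts about a single density matrix, the law of large numbers and Brouwer's fixed point theorem. No result of \cite{Vrana,JV,CVZ} is assumed.

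The bipartite case shows why \eqref{eq:identity} can be expected. If $\varphi=\sum_i\sqrt{q_i}|ii\rangle$, then $T(\varphi)=\sum_i\sqrt{p_i}|ii\rangle$ with $q_i=p_i^\alpha$, so \eqref{eq:identity} gives the exponentiated R\'enyi entropy $\sum_ip_i^\alpha$. Up to normalisation $q$ is the escort distribution of $p$ \cite{BS}, the optimiser in the variational formula for that entropy. A preimage under $T$ is a multipartite analogue of it.

Let us relate this to earlier work. Bug\'ar and Vrana expressed $\E$ as a regularised R\'enyi divergence \cite{BV1}, and as the regularisation of a subadditive upper bound that is exact on states with free support \cite{BV2}. For $\alpha=0$ there are several recent proofs that the quantum functionals are spectral points. Hirai \cite{Hirai} and Sakabe, Do\u{g}an and Walter \cite{SDW} use a duality theorem on Hadamard manifolds, Do\u{g}an, Sakabe and Walter \cite{DSW} analyse a scaling algorithm, and Vrana and Zuiddam \cite{VZ} interpolate between flattening ranks. The geometric proofs among these avoid representation theory altogether, by starting from the formula in Corollary~\ref{cor:zero} below. The closest in spirit to ours is \cite{DSW}: solving $T(\varphi)=\psi$ for $\varphi$ can be viewed as an implicit version of one step of their entropic tensor scaling. Two general ideas are also borrowed. Proposition~\ref{prop:upper} is Cram\'er's change of measure argument, which has been applied to measurements of this type in \cite{FW,BCV}. Deriving additivity from a fixed point equation that is preserved by tensor products is a method known from the study of R\'enyi mutual informations \cite{HT,Burri}.

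Section~\ref{sec:notations} fixes the notation and states the facts we quote. Section~\ref{sec:estimation} contains two bounds on the rate function of a tilted vector. Section~\ref{sec:spectral} proves Theorems~\ref{thm:tilt} and~\ref{thm:main}, and ends with two by-products.

\section{Notations and preliminaries}\label{sec:notations}

Hilbert spaces are finite dimensional and logarithms are to base $2$. For a positive semidefinite operator $\sigma$ we set $\sigma^0=I$, so that $\sigma\mapsto\sigma^b$ is continuous for every $b\ge0$. Tensor products and direct sums of $k$-partite vectors are formed party by party. If $K$ is a linear map from the space of one party to another Hilbert space, then $K\psi$ denotes its action on that factor of $\psi$.

Let $\cP_n$ be the set of partitions of $n$, and let $\spectra$ be the set of nonincreasing, finitely supported probability vectors with the $\ell^1$ distance. On $\spectra^k$ we use the largest of the $k$ distances and write $B_\epsilon(\lbar)$ for the open ball. The function $H_\theta$ is lower semicontinuous, because it is a sum of nonnegative continuous terms.

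For $\mu\in\cP_n$, let $P_\mu$ be the projection onto the summand labelled by $\mu$ in the Schur--Weyl decomposition $\cK^{\otimes n}\simeq\bigoplus_\mu\mathbb{S}_\mu(\cK)\otimes[\mu]$ \cite{FH}. It vanishes if $\mu$ has more than $d=\dim\cK$ parts, so at most $(n+1)^d$ of these projections are nonzero. As $P_\mu$ is a linear combination of permutations with coefficients independent of $\cK$, we have $P_\mu A^{\otimes n}=A^{\otimes n}P_\mu$ for every linear map $A$, also between different spaces.

We need two facts about a state $\sigma$ on $\cK$ with ordered spectrum $s\in\spectra$. The first is the highest weight bound (see e.g.\ \cite{CM})
\begin{equation}\label{eq:weight}
0\le(\sigma^b)^{\otimes n}P_\mu\le2^{-nbH(\mu/n)}I\qquad(b\ge0).
\end{equation}
Indeed, the eigenvalues of $\sigma^{\otimes n}$ on the range of $P_\mu$ are $\prod_is_i^{\nu_i}$, where $\nu$ is a weight of $\mathbb{S}_\mu(\cK)$. The largest is $\prod_is_i^{\mu_i}$, which is at most $\prod_i(\mu_i/n)^{\mu_i}=2^{-nH(\mu/n)}$ by Gibbs' inequality. The second is the consistency of spectrum estimation \cite{ARS,KW}: for every $\epsilon>0$,
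\begin{equation}\label{eq:KW}
\lim_{n\to\infty}\sum_{\substack{\mu\in\cP_n\\ \norm{\mu/n-s}_1<\epsilon}}\Tr P_\mu\sigma^{\otimes n}=1.
\end{equation}

As in \cite{JV,Vrana}, a trace-nonincreasing LOCC channel $\Lambda$ is given by a finite protocol. In each round one party applies a local instrument with Kraus operators $K_i$ satisfying $\sum_iK_i^*K_i\le I$, where the party and the instrument may depend on earlier outcomes. Recording the index $i$ in every round produces a finite tree of vectors with root $\psi$, in which the children of a vector $\chi$ are the $K_i\chi$. Its leaves $\psi_\ell$ satisfy $\Lambda(\proj{\psi})=\sum_\ell\proj{\psi_\ell}$.

\section{Simultaneous spectrum estimation}\label{sec:estimation}

Let $\cH=\cH_1\otimes\dots\otimes\cH_k$. For $\lambda=(\lambda_1,\dots,\lambda_k)\in\cP_n^k$ we write $P_\lambda=P_{\lambda_1}\otimes\dots\otimes P_{\lambda_k}$, a projection on $\cH^{\otimes n}$.

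\begin{definition}[\cite{Vrana}]\label{def:rate}
The rate function of $\psi\in\cH$ at $\lbar\in\spectra^k$ is
\begin{equation}
I_\psi(\lbar)=\lim_{\epsilon\to0}\lim_{n\to\infty}-\frac1n\log\sum_{\substack{\lambda\in\cP_n^k\\ \lambda/n\in B_\epsilon(\lbar)}}\norm{P_\lambda\psi^{\otimes n}}^2.
\end{equation}
\end{definition}

The inner limit is known to exist \cite{Vrana,BCV}, but we do not rely on this: everything below holds equally if it is read as a lower or as an upper limit. Directly from the definition, for $c\in\mathbb{C}\setminus\{0\}$,
\begin{equation}\label{eq:basic}
I_{c\psi}=I_\psi-\log|c|^2\qquad\text{and}\qquad I_\psi\ge-\log\norm{\psi}^2.
\end{equation}

For the rest of this section $\alpha\in(0,1]$, $\varphi\in\cH$ is a unit vector and $\sigma_j=\rho_j(\varphi)$. We first bound the rate function of $T(\varphi)$ from below. We allow an extra operator at one site, since this is what will give monotonicity.

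\begin{proposition}[Lower bound on the rate function]\label{prop:lower}
For every linear map $K$ acting at a single site and every $\lbar\in\spectra^k$,
\begin{equation}
I_{KT(\varphi)}(\lbar)\ge\beta H_\theta(\lbar)-\log\norm{K\varphi}^2.
\end{equation}
\end{proposition}

\begin{proof}
After relabelling, $K$ acts at site $1$. The vector $KT(\varphi)$ is obtained from $K\sigma_1^{\beta_1/2}\varphi$, whose first marginal is $K\sigma_1^{1+\beta_1}K^*$, by applying $\sigma_j^{\beta_j/2}$ at each site $j\ge2$. Using \eqref{eq:weight} at these sites gives, for $\lambda\in\cP_n^k$,
\begin{equation}
\norm{P_\lambda(KT(\varphi))^{\otimes n}}^2\le2^{-n\sum_{j\ge2}\beta_jH(\lambda_j/n)}\Tr P_{\lambda_1}\bigl(K\sigma_1^{1+\beta_1}K^*\bigr)^{\otimes n}.
\end{equation}
Move $P_{\lambda_1}$ past $K^{\otimes n}$. By \eqref{eq:weight} we have $P_{\lambda_1}(\sigma_1^{1+\beta_1})^{\otimes n}\le2^{-n\beta_1H(\lambda_1/n)}\sigma_1^{\otimes n}$, and $\Tr K\sigma_1K^*=\norm{K\varphi}^2$. Therefore
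\begin{equation}\label{eq:single}
\norm{P_\lambda(KT(\varphi))^{\otimes n}}^2\le2^{-n\beta H_\theta(\lambda/n)}\norm{K\varphi}^{2n}.
\end{equation}
The sum in Definition~\ref{def:rate} has polynomially many nonzero terms, so its decay rate is at least $\beta\inf_{B_\epsilon(\lbar)}H_\theta-\log\norm{K\varphi}^2$. Let $\epsilon\to0$ and use the lower semicontinuity of $H_\theta$.
\end{proof}

For $K=I$ this bound is attained at the marginal spectra of $\varphi$.

\begin{proposition}[Upper bound on the rate function]\label{prop:upper}
If $\lbar_j$ is the ordered spectrum of $\sigma_j$ for each $j$, then $I_{T(\varphi)}(\lbar)\le\beta H_\theta(\lbar)$.
\end{proposition}

\begin{proof}
Fix $\epsilon,\delta>0$. On $\cH_j^{\otimes n}$ let $R_{j,n}$ be the sum of the $P_\mu$ with $\norm{\mu/n-\lbar_j}_1<\epsilon$. Let $Q_{j,n}$ be the spectral projection of $\sigma_j^{\otimes n}$ for the eigenvalues that are at least $2^{-n(H(\lbar_j)+\delta)}$. Both have expectation tending to $1$ in the state $\sigma_j^{\otimes n}$, the first by \eqref{eq:KW} and the second by the law of large numbers. Put $R_n=\bigotimes_jR_{j,n}$ and $Q_n=\bigotimes_jQ_{j,n}$. The $2k$ projections commute, so $\norm{R_nQ_n\varphi^{\otimes n}}\to1$ by the union bound.

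The operator $S=\bigotimes_j\sigma_j^{\beta_j}$ satisfies $S^{\otimes n}\ge2^{-n\beta(H_\theta(\lbar)+\delta)}Q_n$, and both sides commute with $R_n$. Since $T(\varphi)=S^{1/2}\varphi$,
\begin{equation}
\norm{R_nT(\varphi)^{\otimes n}}^2=\langle\varphi^{\otimes n},R_nS^{\otimes n}\varphi^{\otimes n}\rangle\ge2^{-n\beta(H_\theta(\lbar)+\delta)}\norm{R_nQ_n\varphi^{\otimes n}}^2.
\end{equation}
The left hand side is the sum in Definition~\ref{def:rate}. Take $-\frac1n\log$, let $n\to\infty$, and then let $\delta,\epsilon\to0$.
\end{proof}

\section{LOCC spectral points}\label{sec:spectral}

\subsection{The tilting map}

In this subsection $\alpha\in(0,1]$.

\begin{proposition}[Basic properties of the tilting map]\label{prop:T}
For all $k$-partite vectors $\varphi,\chi$ and all $t\ge0$,
\begin{equation}\label{eq:algebra}
\begin{aligned}
T(t\varphi)&=t^{1/\alpha}T(\varphi), & T(\varphi\otimes\chi)&=T(\varphi)\otimes T(\chi),\\
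T(\unittensor{r})&=\unittensor{r}, & T(\varphi\oplus\chi)&=T(\varphi)\oplus T(\chi).
\end{aligned}
\end{equation}
Moreover, $T:\cH\to\cH$ is surjective.
\end{proposition}

\begin{proof}
The $j$th marginals of $t\varphi$, $\unittensor{r}$, $\varphi\otimes\chi$ and $\varphi\oplus\chi$ are $t^2\rho_j(\varphi)$, $I$, $\rho_j(\varphi)\otimes\rho_j(\chi)$ and $\rho_j(\varphi)\oplus\rho_j(\chi)$, respectively (here we use $k\ge2$). Together with $1+\sum_j\beta_j=1/\alpha$, this gives \eqref{eq:algebra}.

A vector $\varphi$ lies in the tensor product of the supports of its marginals, where the operator in \eqref{eq:defT} is positive definite. Thus $\langle\varphi,T(\varphi)\rangle>0$ for $\varphi\ne0$. As $T$ is continuous, this expression has a minimum $m>0$ on the unit sphere. Given $\psi\in\cH$, choose $L>0$ with $mL^{1/\alpha}>\norm{\psi}$. Then
\begin{equation}\label{eq:inward}
\operatorname{Re}\langle\varphi,\psi-T(\varphi)\rangle\le L\norm{\psi}-mL^{1+1/\alpha}<0\qquad\text{whenever }\norm{\varphi}=L.
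\end{equation}
If $\psi$ were not in the image of $T$, then $\varphi\mapsto L(\psi-T(\varphi))/\norm{\psi-T(\varphi)}$ would map the closed ball of radius $L$ continuously into its boundary. By Brouwer's theorem this map would have a fixed point $\varphi$. Such a point has norm $L$ and is a positive multiple of $\psi-T(\varphi)$, contradicting \eqref{eq:inward}.
\end{proof}

\subsection{Proofs of the theorems}

For $\alpha\in(0,1]$, the first relation in \eqref{eq:basic} and $\F(0)=0$ give
\begin{equation}\label{eq:scaling}
\F(c\psi)=|c|^{2\alpha}\F(\psi)\qquad(c\in\mathbb{C}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
Surjectivity is part of Proposition~\ref{prop:T}. Let $\norm{\varphi}=1$. Since $\alpha\beta=1-\alpha$, inserting Proposition~\ref{prop:lower} into \eqref{eq:defE} gives
\begin{equation}\label{eq:local}
\F(KT(\varphi))\le\norm{K\varphi}^{2\alpha}
\end{equation}
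for every $K$ acting at a single site. In particular $\F(T(\varphi))\le1$. Proposition~\ref{prop:upper} gives $\F(T(\varphi))\ge1$. This proves \eqref{eq:identity} for unit vectors. By \eqref{eq:algebra} and \eqref{eq:scaling}, both sides of \eqref{eq:identity} are homogeneous of degree $2$, so it holds for all $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\alpha>0$.

\ref{it:scaling}: This is \eqref{eq:scaling}.

\ref{it:unit}--\ref{it:sum}: By \eqref{eq:algebra} and \eqref{eq:identity}, $\F(\unittensor{r})=\norm{\unittensor{r}}^2=r$. Write $\psi=T(\xi)$ and $\varphi=T(\eta)$. Then $\psi\otimes\varphi=T(\xi\otimes\eta)$ and $\psi\oplus\varphi=T(\xi\oplus\eta)$, so
\begin{align}
\F(\psi\otimes\varphi)&=\norm{\xi}^2\norm{\eta}^2=\F(\psi)\F(\varphi),\\
\F(\psi\oplus\varphi)&=\norm{\xi}^2+\norm{\eta}^2=\F(\psi)+\F(\varphi).
\end{align}

\ref{it:monotone}: Let $G=(\F)^{1/\alpha}$. We claim that $\sum_iG(K_i\chi)\le G(\chi)$ for every vector $\chi$ and all maps $K_i$ acting at one site with $\sum_iK_i^*K_i\le I$. This is trivial for $\chi=0$. Otherwise, by surjectivity and scaling, we may assume that $\chi=T(\xi)$ with $\norm{\xi}=1$. Then \eqref{eq:local} and \eqref{eq:identity} give
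\begin{equation}
\sum_iG(K_i\chi)\le\sum_i\norm{K_i\xi}^2\le1=G(\chi).
\end{equation}
Applying the claim at each inner vertex of the tree of a protocol yields $\sum_\ell G(\psi_\ell)\le G(\psi)$, where the $\psi_\ell$ are the leaves. If the output $\sum_\ell\proj{\psi_\ell}$ equals $\proj{\varphi}$, then $\psi_\ell=c_\ell\varphi$ with $\sum_\ell|c_\ell|^2=1$. Hence $G(\varphi)=\sum_\ell G(\psi_\ell)\le G(\psi)$ by \eqref{eq:scaling}.

For $\alpha=0$ it suffices to check that $\F\to F^{0,\theta}$ pointwise as $\alpha\to0$, because all five properties then pass to the limit. The limit \eqref{eq:defEzero} is finite for $\psi\neq0$, since $I_\psi(\lbar)=\infty$ if some $\lbar_j$ has more than $\dim\cH_j$ nonzero entries. By \eqref{eq:basic} we may assume $\norm{\psi}=1$. Then $I_\psi\ge0$, so $\E(\psi)\le E^{0,\theta}(\psi)$. Conversely, $\liminf_{\alpha\to0}\E(\psi)\ge H_\theta(\lbar)$ for each $\lbar$ with $I_\psi(\lbar)<\infty$.
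\end{proof}

\subsection{Comparison with other formulas}

The proof of Theorem~\ref{thm:main} is complete, and we close with two by-products. The first is a formula for $\F$ that involves only one copy of the state, to be compared with the regularised expressions in \cite{Vrana,BV1,BV2}.

\begin{corollary}
For $\alpha\in(0,1]$ and $\psi\in\cH$,
\begin{equation}
\F(\psi)^{1/\alpha}=\inf_{\tau_1,\dots,\tau_k}\left\langle\psi,\bigl(\tau_1^{-\beta_1}\otimes\dots\otimes\tau_k^{-\beta_k}\bigr)\psi\right\rangle,
\end{equation}
where $\tau_j$ ranges over the invertible states on $\cH_j$.
\end{corollary}

\begin{proof}
By \eqref{eq:weight}, $P_\lambda\le2^{-n\beta H_\theta(\lambda/n)}X^{\otimes n}$ with $X=\bigotimes_j\tau_j^{-\beta_j}$. Arguing as after \eqref{eq:single}, we get $I_\psi\ge\beta H_\theta-\log\langle\psi,X\psi\rangle$, and so $\F(\psi)^{1/\alpha}\le\langle\psi,X\psi\rangle$. For the converse we may assume $\psi=T(\varphi)$ with $\norm{\varphi}=1$, so that $\F(\psi)=1$. The choice $\tau_j=(1-t)\rho_j(\varphi)+tI/\dim\cH_j$ gives $\langle\psi,X\psi\rangle\le(1-t)^{-\beta}$, which tends to $1$ as $t\to0$.
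\end{proof}

The second recovers the description of the quantum functionals in terms of orbits, due to \cite{CVZ}. It shows that the case $\alpha=0$ of Theorem~\ref{thm:main} is proved for that definition as well. For $\varphi\ne0$, let $H_\theta(\varphi)$ denote the value of $H_\theta$ at the marginal spectra of $\varphi/\norm{\varphi}$.

\begin{corollary}\label{cor:zero}
For $\psi\ne0$ we have $E^{0,\theta}(\psi)=\sup_gH_\theta(g\psi)$, where $g=g_1\otimes\dots\otimes g_k$ with $g_j\in\GL(\cH_j)$.
\end{corollary}

\begin{proof}
Call the supremum $M$. Given $g$, rescale it so that $\norm{g\psi}=1$, and let $\lbar$ be the marginal spectra of $g\psi$. Then $I_{g\psi}(\lbar)=0$ by \eqref{eq:KW} and the union bound. Since $\norm{P_\lambda(g\psi)^{\otimes n}}\le\norm{g}^n\norm{P_\lambda\psi^{\otimes n}}$, it follows that $I_\psi(\lbar)<\infty$. Hence $E^{0,\theta}(\psi)\ge M$.

For the other direction we show that $\E(\psi)\le(1-\alpha)M+\alpha\log\norm{\psi}^2$ for $\alpha\in(0,1]$, and let $\alpha\to0$. This inequality is invariant under rescaling, so assume $\psi=T(\varphi)$ with $\norm{\varphi}=1$. The left hand side is then $0$. The vector $\varphi$ is in the orbit of $\psi$, because each factor in \eqref{eq:defT} can be replaced by the identity on the kernel of the corresponding marginal. By \eqref{eq:basic} and Proposition~\ref{prop:upper}, $-\log\norm{\psi}^2\le\beta H_\theta(\varphi)\le\beta M$. Multiplying by $\alpha$ gives the inequality.
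\end{proof}

\end{document}
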